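\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{dfn}[thm]{Definition}
  \newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Sq{{\bf Sq}}
\def\Win{{\bf W}}
\def\bA{{\bf A}}
\def\bD{{\bf D}}
\def\cO{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fg{{\mathfrak g}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\gl{{\mathfrak{gl}}}
\def\cmpl{{\sf c}}
\def\Hom{\operatorname{Hom}}
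\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Det{\operatorname{Det}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title[Boij-S\"oderberg Theory for Squarefree Complexes]
{Boij-S\"oderberg Theory for the Derived Category of Squarefree Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{squarefree module, Boij-S\"oderberg theory, Alexander duality,
local cohomology, Lie algebra cohomology}
\subjclass{Primary 13D02; Secondary 13D09, 13D45, 13F55, 14F06, 17B56}

\begin{abstract}
A complex of squarefree modules over $S=k[x_1,\ldots,x_n]$ has three sets of
numerical invariants: its graded Betti numbers, the Hilbert functions of its
cohomology, and the Hilbert functions of its local cohomology. For
$\operatorname{char}k=0$ we determine, up to a scalar multiple, all the values
which the three sets can take together. They decompose simultaneously and
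uniquely along a chain of explicit {\it pure} tables. This proves Fl\o ystad's
conjecture on the extremal rays of the cone of these invariants, and his
conjecture that it is isomorphic to a cone of hypercohomology tables on
projective space.

The decomposition extends to arbitrary graded modules. After a shift, the Betti
table of any such module and the $K$-polynomials of all its Ext modules are one
positive combination of those of pure squarefree modules in more variables.
\end{abstract}
\maketitle

\section{Introduction}
Squarefree modules over $S=k[x_1,\ldots,x_n]$, introduced by Yanagawa
\cite{Y1}, place Stanley-Reisner rings, their syzygies and their Ext modules in
one abelian category $\Sq$. An object $M$ of $D^b(\Sq)$ has three basic sets of
numerical invariants. They are the graded Betti numbers, the Hilbert functions
of the modules $H^i(M)$, and the Hilbert functions of the modules
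$\Ext^i_S(M,\omega_S)$. For a Stanley-Reisner ring they amount to the Betti
table, the $f$-vector and the local cohomology. Yanagawa \cite{Y2} proved that
the composite $\bA\circ\bD$ of Alexander duality and local duality has order
three up to translation. This functor permutes the three sets cyclically (see
\cite[\S 1]{F1}). We ask which values they can take together.

For Betti tables alone the answer up to a scalar is given by Boij-S\"oderberg
theory \cite{BS,EFW,ES,BS2}, which Eisenbud and Erman \cite{EE} extended to
complexes. Cones of local cohomology tables were described in dimension at most
two by De Stefani and Smirnov \cite{DS}, and for special classes of modules in
\cite{CD,Me}. Fl\o ystad \cite{F1} posed the problem for all three sets at
once. He singled out the complexes $M$ for which $M$, $\bA\bD(M)$ and
$(\bA\bD)^2(M)$ all have pure resolutions, and constructed them when two of the
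resolutions are linear. In \cite[\S 7]{F2} he conjectured that such
{\it triplets of pure complexes} give all the extremal rays of the cone of
invariants. He also conjectured that this cone is isomorphic to a cone of
hypercohomology tables on projective space.

We prove both conjectures in characteristic zero. We arrange the three sets in
one periodic table $\gamma(M)$, on which $\bA\circ\bD$ acts by a shift. To each
{\it root sequence} $z$ we attach a table $\gamma^z$ whose entries are
determinants of binomial coefficients. Our main result, Theorem~\ref{main},
gives a unique decomposition
$$\gamma(M)=\varepsilon_1\gamma^{z^1}+\cdots+\varepsilon_p\gamma^{z^p},
\qquad z^1>\cdots>z^p,\quad \varepsilon_a\in\QQ_{>0},$$
and shows that a multiple of each $\gamma^z$ is the table of a complex.

The pure complexes are constructed in Section~3 by Bott's theorem, which
Eisenbud, Fl\o ystad and Weyman \cite{EFW} used for pure resolutions. The main
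work is in Section~4, where we prove the inequalities which cut out the cone.
They involve all three sets of invariants at once. We obtain them from complexes
built out of Lie algebra cohomology and a Cousin complex. In Section~5 we deduce
the decomposition. The greedy algorithm used there, and the idea of truncating
an Euler characteristic, come from \cite{BS,ES}.

In the last section we apply the theorem to local cohomology with monomial
support, to sheaves on projective space, and to graded modules which are not
squarefree. For the latter we determine the cone of all three sets of invariants
when the number of variables is left free (Theorem~\ref{graded}). We do not
describe that cone for a fixed number of variables, and we do not treat fields
of positive characteristic.

\section{Preliminaries}
Throughout, $k$ is a field of characteristic zero and $n\ge1$. We identify
$F\subset[n]$ with its characteristic vector, and write
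$F^\cmpl=[n]\setminus F$, $x_F=(x_i)_{i\in F}$, ${\bf 1}=(1,\ldots,1)$ and
$\omega_S=S(-{\bf 1})$. A squarefree module is determined by the finite
dimensional spaces $M_F$ and the commuting maps
$x_i:M_F\to M_{F\cup\{i\}}$ $(i\notin F)$, and any such data occur. The
indecomposable projectives of $\Sq$ are the $S(-F)$, and the indecomposable
injectives are the $\bA(S(-F))=S/(x_F)$. See \cite[\S\S 2,3]{Y2}.

Koszul complexes $K(-)$ are placed in nonpositive cohomological degrees. For
$M\in D^b(\Sq)$ and disjoint $F,G\subset[n]$, put
$K_{F,G}(M)=[K(x_G)\otimes_SM]_{F\cup G}$. For $0\le c\le n$ set
$$\Omega_c=\bigoplus_{|F|=c}K_{F,\emptyset},\qquad
\Omega_{n+c}=\bigoplus_{|G|=c}K_{G^\cmpl,G},\qquad
\Omega_{3n-c}=\bigoplus_{|G|=c}K_{\emptyset,G}[n-c].$$
Then $\Omega_{3n}=\Omega_0[n]$, and we extend the definition to all $t\in\ZZ$
by $\Omega_{t+3n}=\Omega_t[n]$.

\begin{dfn}
The {\it table} of $M$ is the array $\gamma^i_t(M)=\dim_kH^i(\Omega_t(M))$.
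\end{dfn}

We have $\gamma^i_{t+3n}=\gamma^{i+n}_t$. One period consists exactly of the
three sets of invariants: for $0\le d\le n$,
\begin{equation}\label{three}
\begin{gathered}
\gamma^i_d=\sum_{|F|=d}\dim_kH^i(M)_F,\qquad
\gamma^{-i}_{2n-d}=\sum_{|F|=d}\dim_k\Ext^i_S(M,\omega_S)_F,\\
\gamma^{-i-n+d}_{3n-d}=\beta_{i,d}(M):=\dim_k\Tor^S_i(M,k)_d.
\end{gathered}
\end{equation}
The description of $\bA\circ\bD$ in \cite[\S 3]{Y2} gives
$\gamma^i_t(\bA\bD(M))=\gamma^{i-n}_{t+n}(M)$.

We call the elements of $\ZZ/3n\ZZ$ {\it points}, and picture them on the
boundary of a triangle with corners $0,n,2n$. A {\it corner interval} of size
$s$, where $1\le s\le n$, is a set $N(\kappa,s)=\{t\mid|t-\kappa|<s\}$ with
$\kappa\in n\ZZ$.

\begin{dfn}
A set of points is {\it admissible} if it has at most $s$ elements in every
corner interval of size $s$. A {\it root sequence} is a strictly increasing
sequence of integers $z=(z_j)_{j\in\ZZ}$ with $z_{j+n}=z_j+3n$, whose set $Z$ of
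$n$ residues is admissible. Root sequences are ordered termwise. A nonzero
$M\in D^b(\Sq)$ is {\it pure of type $z$} if $\gamma^{-j}_t(M)\ne0$ implies
$z_j<t<z_{j+1}$.
\end{dfn}

Let $R=k[y_0,\ldots,y_n]$ be standard graded. Let $\Win$ be the category of
finite dimensional graded $R$-modules concentrated in degrees $0,\ldots,n$. We
regard a complex of graded $R$-modules as an object of $D^b(\Win)$ by discarding
the other degrees, provided that what remains has finite dimensional cohomology.
For $0\le g\le n$, put
$$A_g=\bigl(R/(y_{g+1},\ldots,y_n)\bigr)(-g),\qquad B_g=A_g^\vee(-n),$$
where $\vee$ is the graded $k$-dual. Their Hilbert functions on $[0,n]$ are
$\binom dg$ and $\binom{n-d}g$. Define $E_t\in D^b(\Win)$ by
$$E_{n-g}=A_g,\qquad E_{n+g}=B_g,\qquad E_{2n+d}=k(-d)[d]\quad(0\le d\le n),$$
and $E_{t+3n}=E_t[n]$. These definitions agree at the corners. Let $v_t$ be the
class of $E_t$ in $K_0(\Win)=\ZZ^{n+1}$. We call a set of points
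{\it independent}, or a {\it basis}, if the vectors $v_t$ have this property over
$\QQ$. For a root sequence $z$, let $\gamma^z$ be the array with
$$(\gamma^z)^{-j}_t=|\det(v_{z_1},\ldots,v_{z_n},v_t)|\quad\text{for }
z_j<t<z_{j+1},$$
and with all other entries zero.

\begin{thm}\label{main}
\begin{itemize}
\item[(1)] For every root sequence $z$ there is a pure complex of type $z$. The
table of any such complex is a positive multiple of $\gamma^z$.
\item[(2)] For every nonzero $M\in D^b(\Sq)$ we have
$\gamma(M)=\sum_{a=1}^p\varepsilon_a\gamma^{z^a}$, where $z^1>\cdots>z^p$ are
root sequences, the $\varepsilon_a$ are positive rational numbers, and no two of
the $\gamma^{z^a}$ are proportional. The summands
$\varepsilon_a\gamma^{z^a}$ are unique.
\item[(3)] The extremal rays of the cone spanned by the tables $\gamma(M)$ are
exactly the rays through the $\gamma^z$.
\end{itemize}
\end{thm}

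Choose general linear forms $\ell_1,\ldots,\ell_n\in R_1$. For $X\in\Win$, let
$\Phi(X)$ be the squarefree module with $\Phi(X)_F=X_{|F|}$ on which $x_i$ acts
by $\ell_i$. This exact functor is, up to composition with $\bA\circ\bD$, a form
of the zipping procedure of \cite{F2}. We have
\begin{equation}\label{KPhi}
K_{F,G}(\Phi X)=[K(\ell_i\mid i\in G)\otimes_RX]_{|F|+|G|}.
\end{equation}
For $M\in D^b(\Sq)$, define a triangulated functor
$\Psi_M:D^b(\Win)\to D^b(k)$ by
$\Psi_M(X)=[M\otimes^{\bf L}_S\Phi X]_{\bf 1}$.

\begin{lem}\label{Phi}
We have $\Psi_M(E_t)\cong\Omega_t(M)$ for all $t$. If $Y$ is an iterated
extension of translates of $A_g$, then $\Phi Y\cong\Phi A_g\otimes_kH^*(Y_g)$.
The same holds for $B_g$, with $Y_{n-g}$ in place of $Y_g$.
\end{lem}

\begin{proof}
The generator of $A_g$ gives a map $\bigoplus_{|F|=g}S(-F)\to\Phi A_g$. In degree
$G$, with $|G|\ge g$, it sends the basis to the products
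$\prod_{i\in G\setminus F}\ell_i$ in $k[y_0,\ldots,y_g]$. Evaluation at the
points $\{\ell_i=0\mid i\in F\}$ of $\PP^g$ shows that these products are
independent. By counting dimensions, the map is an isomorphism. Alexander
duality gives $\Phi B_g\cong\bigoplus_{|G|=g}S/(x_G)$, and clearly
$\Phi(k(-d))=\bigoplus_{|F|=d}(S/(x_{F^\cmpl}))(-F)$. The first assertion
follows.

The modules $S(-F)$ with $|F|=g$ are projective, have only scalar endomorphisms,
and have no other maps between them. So any iterated extension of their
translates is a direct sum of translates, and the multiplicities can be read off
in degree $F$. The case of $B_g$ is dual.
\end{proof}

In particular, the Euler characteristic
$\chi_t(M)=\sum_i(-1)^i\gamma^i_t(M)$ is a linear function of $v_t$.

\section{Construction of Pure Complexes}
In this section we give each point a {\it position} $b$ and a {\it level} $c$.
The point $t\in[0,n]$ is $(t,0)$. For $1\le c<n$, the point $n+c$ is the
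{\it right} point $(n-c,c)$. For $1\le c\le n$, the point $3n-c$ is the
{\it left} point $(0,c)$. Thus $(b,c)=(|F|,|G|)$ for the summands $K_{F,G}$ of
$\Omega_t$.

A set $\{t'_1<\cdots<t'_{r-1}\}$ of integers {\it interlaces} a nonempty set
$\{t_1<\cdots<t_r\}$ if $t_i\le t'_i<t_{i+1}$ for all $i$. Consider a list of
$n+1$ pairs $(b,c)$ with $b\in\ZZ$ and $0\le c\le n$. A {\it pattern} for this
list is a sequence of nonempty sets $T_0,\ldots,T_n$ as follows. The set $T_0$
consists of the positions of level $0$. For $c>0$, the set $T_c$ is the disjoint
union of a set interlacing $T_{c-1}$ and the positions of level $c$. A list with
a repeated pair has no pattern. For a list of points, $T_c\subset[0,n-c]$.

Patterns encode lozenge tilings of a triangle with holes. The first part of the
next lemma is a boundary case of a tiling criterion of Ardila and Billey
\cite{AB}. We include a proof.

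\begin{lem}\label{pattern}
\begin{itemize}
\item[(1)] An admissible set of $n+1$ points has a pattern.
\item[(2)] An admissible set $Z$ of $n$ points is contained in an admissible set
of $n+1$ points.
\end{itemize}
\end{lem}

\begin{proof}
(1) The case $n=1$ is clear, and we use induction. Let $t_1<\cdots<t_r$ be the
positions of level $0$. The condition on $N(2n,n)$ gives $r\ge1$. We must choose
$t'_i\in[t_i,t_{i+1}-1]$ so that the $t'_i$, placed at level $1$, and the given
points of positive level form an admissible set of $n$ distinct points in the
triangle of size $n-1$. The conditions at the top corner are inherited.

For $1\le s<n$, let $\lambda(s)$ and $\rho(s)$ be the numbers of given left and
right points of level at most $s$. The conditions at the two other corners,
which include distinctness, are
$$t'_i\ge s\ \text{ if }\ i>s-\lambda(s),\qquad
t'_i\le n-1-s'\ \text{ if }\ r-i>s'-\rho(s').$$
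If $i>s-\lambda(s)$, the condition on $N(0,s+1)$ gives $s\le t_{i+1}-1$. If
$r-i>s'-\rho(s')$, the condition on $N(n,s'+1)$ gives $t_i\le n-1-s'$. If both
hold, then $s+s'+2\le r+\lambda(s)+\rho(s')\le n+1$, so $s\le n-1-s'$. Hence
every lower bound for $t'_i$ is at most every upper bound.

(2) Call a corner interval of size $s$ {\it tight} if it contains $s$ points of
$Z$. We need a point outside $Z$ and outside all tight intervals. Tight
intervals of sizes $s,s'$ at different corners with $s+s'>n$ would share
$s+s'-n-1$ points, so their union would contain $n+1$ points of $Z$. Hence the
largest tight intervals at the three corners are disjoint, and the sum $\sigma$
of their sizes is at most $n$. At least $3n-2\sigma$ points lie outside them,
and only $n-\sigma$ of these are in $Z$.
\end{proof}

For $T=\{t_1<\cdots<t_r\}\subset\ZZ$, let $\Sigma^T$ be the Schur functor on
bundles of rank $r$ with highest weight $(t_r-r+1,\ldots,t_2-1,t_1)$. The
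branching rule says that
\begin{equation}\label{branch}
\Sigma^T(Q\oplus\cO)\cong\bigoplus_{T'\text{ interlacing }T}\Sigma^{T'}Q.
\end{equation}
Let $\cE$ be a bundle of rank $r+1$. Write $\pi$ for the projection from the
bundle of lines $L\subset\cE$, with $Q=\cE/L$, or from the bundle of hyperplanes
$H\subset\cE$. Bott's theorem \cite[\S 4.1]{W} says that
\begin{align}
R\pi_*\bigl(\Sigma^TQ\otimes(\det Q)^{-1}\otimes L^b\bigr)
 &\cong\Sigma^{T\cup\{b\}}\cE\,[-\#\{t\in T\mid t<b\}],\label{bott1}\\
R\pi_*\bigl(\Sigma^TH\otimes(\cE/H)^{b-r}\bigr)
 &\cong\Sigma^{T\cup\{b\}}\cE\,[-\#\{t\in T\mid t>b\}]\label{bott2}
\end{align}
if $b\notin T$, and that both left sides vanish if $b\in T$.

Let $Z$ be an admissible set of $n$ points, and let $I$ be the set of its
positions of level $0$. List its other points as $(b_i,c_i)$, $1\le i\le m$,
with $c_1\ge\cdots\ge c_m\ge1$. Then $|I|=n-m$, and $i\le n+1-c_i$ by
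admissibility. Put $W=R_1$ and $L_c=\<y_c,\ldots,y_n\>$. Let $\PP^n$ be the space
of hyperplanes $H\subset W$, so that $\cO(1)=W/H$. The Kempf-Laksov type variety
$$Y=\{V_1\subset\cdots\subset V_m\subset H\mid
\dim V_i=i,\ V_i\subset L_{c_i},\ H\in\PP^n\}$$
is a tower of projective bundles. With $q:Y\to\PP^n$ the projection, set
$$\cF_Z=Rq_*\Bigl(\Sigma^I(H/V_m)\otimes\bigotimes_{i=1}^m
\bigl(\det V_i\otimes(V_i/V_{i-1})^{b_i}\bigr)\Bigr)\otimes\cO(m-n).$$
Write $\cF_Z|_c$ for the derived restriction to the linear subspace
$y_0=\cdots=y_{c-1}=0$. The Borel group fixing the flag $L_\bullet$ acts on
$\cF_Z$, and the flag of these subspaces lies in its open orbit. So $\cF_Z|_c$
has the cohomology of the restriction to a general subspace of codimension $c$.

Consider a pattern for $Z$ together with one extra pair $(b,c)$. We insert the
entries of each level in the following order. First come those inherited from
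the previous level (at level $0$, the set $I$), then the extra pair, and then
the $(b_i,c_i)$ in order of decreasing $i$. The extra pair contributes the
number of larger entries already present. Each $(b_i,c_i)$ contributes the
number of smaller entries already present. The sum of these contributions is the
{\it degree} of the pattern.

\begin{prop}\label{count}
For $b\in\ZZ$ and $0\le c\le n$, the dimension of
$H^p(\PP^n,\cF_Z|_c(b+c))$ is the number of patterns of degree $p$ for $Z$
together with $(b,c)$.
\end{prop}

\begin{proof}
Let $Y_c\subset Y$ be the locus $y_0,\ldots,y_{c-1}\in H$, and put
$j=\#\{i\mid c_i\ge c\}$. On $Y_c$, for $e\le c$, we have
$$H_e:=H\cap L_e=H_c\oplus\<y_e,\ldots,y_{c-1}\>,\qquad
\det H_e\cong\cO(-1).$$
We obtain $Y_c$ by choosing $V_1,\ldots,V_j$, then a hyperplane $H_c\supset V_j$
of $L_c$, and then $V_{j+1},\ldots,V_m$ with $V_i\subset H_{c_i}$. If one of
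these choices is impossible, then for some $e\ge1$ more than $n+1-e$ of our
pairs have level at least $e$. In that case $Y_c$ is empty and there is no
pattern. Otherwise $Y_c$ is a tower of projective bundles of codimension $c$ in
$Y$, so the cohomology in question can be computed on $Y_c$.

We push down along this tower, starting from $\Sigma^I(H_0/V_m)$. To pass from
level $e$ to level $e+1\le c$, apply \eqref{branch} to
$H_e/V_i=H_{e+1}/V_i\oplus\cO$. To forget $V_i$ with $i>j$, apply \eqref{bott1}
with $Q=H_{c_i}/V_i$. Here $\det V_i=(\det Q)^{-1}\otimes\cO(-1)$, so this step
inserts $b_i$ and lowers the twist by one. When we reach $H_c$, the twist is
$$(m-n)+(b+c)-(m-j)=b-\operatorname{rank}(H_c/V_j).$$
So \eqref{bott2} inserts $b$. We continue in the same way with the bundles
$L_e/V_i$, for which $\det V_i=\det(L_{c_i}/V_i)^{-1}$. Finally we branch down
to level $n$. Every step is a direct sum decomposition, and the resulting one
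dimensional summands correspond to the patterns, with the stated degrees.
\end{proof}

\noindent{\it Proof of Theorem~\ref{main} (1).}
Let $N=\Phi(\bigoplus_dR\Gamma(\cF_Z(d)))$. By \eqref{KPhi}, each
$K_{F,G}(N)$ in $\Omega_t(N)$ is computed by Proposition~\ref{count}, with
$(b,c)$ the point $t$. It vanishes for $t\in Z$.

Let $t\in[0,3n)\setminus Z$. All entries of level $e$ lie in $[0,n-e]$. So a
left point of $Z$ contributes $0$ to the degree. A right point $(b_i,c_i)$
contributes $n-c_i-i$ if $c_i<c$, and one more if $c_i\ge c$. The extra point
contributes $\#\{b'\in I\mid b'>b\}$ if $c=0$, nothing if it is a right point,
and $n-c-j$ if it is a left point. In the last case $\Omega_t$ includes the
translation by $n-c$. In all three cases $\Omega_t(N)$ is therefore concentrated
in degree
$$\delta-\#(Z\cap[0,t)),$$
where $\delta$ does not depend on $t$. By Lemma~\ref{pattern}, $N\ne0$. So if
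$z$ is a root sequence with residues $Z$, a translate of $N$ is pure of type
$z$.

Now let $J$ be an admissible set of $n+1$ points. For $t\in J$, the complex
constructed from $J\setminus\{t\}$ gives a linear form which vanishes on
$J\setminus\{t\}$, but not at $t$, by Lemma~\ref{pattern} (1). Hence $J$ is a
basis, and every admissible set of $n$ points is independent. If $M$ is pure of
type $z$, then $\chi_t(M)$ is a linear form in $v_t$ vanishing on $Z$, and it
determines $\gamma(M)$. So $\gamma(M)$ is a multiple of $\gamma^z$.
\qed

\begin{cor}\label{matroid}
A set of $n$ or $n+1$ points is admissible if and only if it is independent.
\end{cor}

\begin{proof}
One implication was just proved. Conversely, the $v_t$ with $t\in N(\kappa,s)$
lie in a space of dimension $s$. As functions of $d$, they are polynomials of
degree less than $s$ if $\kappa=n$, are supported in $d<s$ if $\kappa=2n$, and
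are supported in $d>n-s$ if $\kappa=0$.
\end{proof}

\begin{rem}
The zero columns of $\gamma^z$ are thus the roots and the points of tight corner
intervals. Between two nonzero columns on one side of the triangle, all zero
columns are roots. By \eqref{three}, a pure complex $M$ has a pure minimal free
resolution, and so do $\bA\bD(M)$ and $(\bA\bD)^2(M)$. These are the triplets of
\cite{F1}, whose existence was conjectured in \cite[Conjecture~2.11]{F1}.
\end{rem}

\section{Inequalities among the Three Sets of Invariants}
Let $\Psi:D^b(\Win)\to D^b(k)$ be a triangulated functor, and put
$\gamma^i_t(\Psi)=\dim_kH^i\Psi(E_t)$. We say $\Psi$ is {\it split} if
$$\dim_kH^i\Psi(Y)=m\dim_kH^i\Psi(E)\quad\text{for all $i$}$$
whenever $E$ is one of the modules $A_g,B_g$, and $Y\in\Win$ has a filtration
with $m$ factors isomorphic to $E$. By Lemma~\ref{Phi}, $\Psi_M$ is split and
$\gamma(\Psi_M)=\gamma(M)$. For an array $\gamma$, set
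$$u^i_t(\gamma)=\gamma^i_t-\gamma^{i+1}_t+\gamma^{i+2}_t-\cdots.$$

\begin{thm}\label{ineq}
Let $q_0<q_1<\cdots<q_{n+1}<q_0+3n$ be integers such that
$q_1,\ldots,q_{n+1}$ form a basis, and write
$v_{q_0}=\sum_{p=1}^{n+1}(-1)^{p-1}c_pv_{q_p}$. Then $c_p\ge0$ for all $p$, and
for every split $\Psi$ and every $i$ the array $\gamma=\gamma(\Psi)$ satisfies
$$u^i_{q_0}(\gamma)\le\sum_{p=1}^{n+1}c_p\,u^{i-p+1}_{q_p}(\gamma).$$
\end{thm}

To prove this, we lift the linear relation among $n+2$ vectors $v_t$ to
$D^b(\Win)$. The coefficients of the relation are determinants, and we begin by
realizing these as Lie algebra cohomology. The model is the
treatment of the Jacobi-Trudi determinant by Akin and Zelevinsky \cite{Ak,Ze}.

Represent points by integers in $(0,3n]$. We call those in $(0,2n)$ {\it rows},
and the points $2n+d$ $(0\le d\le n)$ {\it simple}. The simple points form a
basis. A row $t$ has {\it type A} if $t\le n$, and {\it type B} if $t>n$. For a
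set $D$ of points, let
$$I(D)=\{d\in[0,n]\mid 2n+d\notin D\}.$$
Number the rows of $D$ as $t_1,\ldots,t_r$ so that the numbers $g_i=|t_i-n|$
increase weakly, with type A first in a tie. Rows of the same type have distinct
$g_i$. Put
$$a_i=g_i\ \text{ for type A},\qquad a_i=n+1\ \text{ for type B}.$$

Let $U=k^r$ and $\fg=\gl(U)$, with matrix units $e_{ij}$. Let $\fb\supset\fn$ be
the upper and the strictly upper triangular subalgebras. For $\mu\in\ZZ^r$,
denote by $V\<\mu\>$ the weight space of $V$ on which each $e_{jj}$ acts by
$-\mu_j-(r-j)$. We use two classical results.
\begin{itemize}
\item (Kostant \cite{Ko}) If $|T|=r$, then $H^*(\fn,\Sigma^{-T}U)\<\mu\>\ne0$
only when $\mu$ is an ordering of $T$.
\item (Casselman-Osborne \cite{CO}) Let $c(x)$ be the polynomial, with
coefficients in the center of the enveloping algebra of $\fg$, which acts by
$\prod_j(x-\lambda_j-r+j)$ on the module of highest weight $\lambda$. For any
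$\fg$-module $V$, it acts on $H^*(\fn,V)\<\mu\>$ by $\prod_j(x+\mu_j)$.
\end{itemize}

Take variables $y_{is}$ $(1\le i\le r,\ 0\le s\le n)$, and let $e_{ij}$ act by
$\sum_sy_{is}\,\partial/\partial y_{js}$. The ideal $(y_{is}\mid s>g_i)$ is
$\fb$-stable. Let $\Theta$ be the top local cohomology of the quotient ring with
respect to the variables in the rows of type B. It is a $\fb$-module. A basis
consists of the Laurent monomials in the $y_{is}$, $s\le g_i$, whose exponents
are nonnegative in rows of type A and negative in rows of type B. Thus $\Theta$
is a tensor product over the rows, and the $i$th factor, with its degrees raised
by $a_i$, is the graded module $A_{g_i}$ or $B_{g_i}$.

If $J$ has $n+1$ points and $r$ rows, then $|I(J)|=r$, and we define the graded
vector space
$$\Det(J)=H^*(\fn,\Theta\otimes\Sigma^{-I(J)}U)\<a\>.$$
For $r=0$ this is $k$.

\begin{prop}\label{relation}
Let $D$ be a set of $n+2$ points. There is $X\in D^b(\Win)$ with the following
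properties.
\begin{itemize}
\item[(a)] The complex $X_d$ is exact for $d\in I(D)$. For the other
$d\in[0,n]$, we have $H^*(X_d)\cong\Det(D\setminus\{2n+d\})$ up to translation.
\item[(b)] $X$ is an iterated extension of objects $X^{(1)},\ldots,X^{(r)}$, in
some order. Each $X^{(i)}$ is an iterated extension of objects
$E_{t_i}\otimes_kV_{i,\alpha}$, for graded vector spaces $V_{i,\alpha}$. The sum
$V_i=\bigoplus_\alpha V_{i,\alpha}$ is the cohomology of $X^{(i)}$ in internal
degree $g_i$ (type A) or $n-g_i$ (type B).
\item[(c)] $V_r\cong\Det(D\setminus\{t_r\})$ up to translation.
\end{itemize}
\end{prop}

We first construct $X$. Put $I=I(D)$, so that $|I|=r-1$. On the space $\PP(U)$
of lines $L\subset U$, with homogeneous coordinates $w_1,\ldots,w_r$ and
$Q=U/L$, consider the bundles
$$\cG_d=\Sigma^{-I}Q\otimes(\det Q)^{-1}\otimes L^{-d}.$$
Order the rows in a second way, by $j\prec i$ if $t_j>t_i$. Then rows of type B
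precede rows of type A, and
\begin{equation}\label{order}
\text{for $j>i$, we have $j\succ i$ if and only if row $j$ has type A.}
\end{equation}
The cells $O_i=\{w_i\ne0,\ w_j=0\text{ for }j\succ i\}$ stratify $\PP(U)$. Let
$C_d$ be the Cousin complex of $\cG_d$ for this stratification. Its terms are
the local cohomology groups $C_d^{(i)}=H^{\operatorname{codim}O_i}_{O_i}(\cG_d)$.
It is a complex of $\fg$-modules, functorial in the bundle, and it computes
$R\Gamma(\cG_d)$ (see \cite{Ke}). With $C^\bullet(\fn,-)$ the
Chevalley-Eilenberg complex, put
$$X_d=C^\bullet(\fn,\Theta\otimes C_d)\<a\>,\qquad
X^{(i)}_d=C^\bullet(\fn,\Theta\otimes C^{(i)}_d)\<a\>\qquad(d\in\ZZ).$$
The commuting operators $y_s:=\sum_jy_{js}\otimes w_j$ are $\fb$-invariant. They
make $X=\bigoplus_dX_d$ a complex of graded $R$-modules, filtered with factors
$X^{(i)}=\bigoplus_dX^{(i)}_d$. Here each $X^{(i)}$ is placed in its Cousin
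degree.

Fix $i$, and put $\tau_j=w_j/w_i$ and $\partial_j=\partial/\partial\tau_j$ for
$j\ne i$. Let $\cP$ be the module over the Weyl algebra spanned by the monomials
$\prod_{j\ne i}\tau_j^{p_j}$ with $p_j\ge0$ for $j\prec i$ and $p_j<0$ for
$j\succ i$. Let $\fp\subset\fg$ be the stabilizer of the $i$th coordinate line.
Trivializing homogeneous bundles by $\exp(\sum_j\tau_je_{ji})$ makes
$\cS(\Gamma)=\cP\otimes\Gamma$ a $\fg$-module for every $\fp$-module $\Gamma$,
and $\cS$ is exact.

Let $\fg'\cong\gl_{r-1}$ be spanned by the $e_{jl}$ with $j,l\ne i$. Given a
$\fg'$-module $\Gamma$, let $e_{ii}$ act on it by $-d$ and the $e_{ij}$
$(j\ne i)$ by zero, and write $\cS_d(\Gamma)$ for the result of applying $\cS$.
Explicitly, for $j,l\ne i$,
\begin{gather*}
e_{ji}=-\partial_j,\qquad e_{jl}=e^\Gamma_{jl}-\tau_l\partial_j,\qquad
e_{ii}=\textstyle\sum_l\tau_l\partial_l-d,\\
e_{ij}=\textstyle\tau_j(\sum_l\tau_l\partial_l-d)-\sum_l\tau_le^\Gamma_{lj}.
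\end{gather*}
We have $C^{(i)}_d=\cS_d(\Gamma_0)$, where $\Gamma_0=\Sigma^{-I}\otimes\det^{-1}$.

The complexes $X_d^{(i)}$ are finite dimensional. Indeed, let a monomial of
$\Theta\otimes\cP$ have degree $\delta_j$ in row $j$. Its weight determines the
numbers $\delta_j-p_j$ $(j\ne i)$ and $\delta_i-d+\sum_jp_j$. Suppose row $i$
has type A. Every negative $p_j$ then belongs to a row of type A, where
$\delta_j\ge0$, so the $p_j$ are bounded below. Also $\delta_i\ge0$ bounds
$\sum_jp_j$ above by $d$ plus a constant. This proves finiteness, and shows that
$X^{(i)}_d=0$ for $d\ll0$. For type B all inequalities are reversed, and
$X^{(i)}_d=0$ for $d\gg0$. The same argument makes all filtrations below finite
in each weight.

The following lemma is the key step.

\begin{lem}\label{key}
The Koszul complex $K(y_0,\ldots,y_{g_i})\otimes_RX^{(i)}$ is exact in every
internal degree $d\ne a_i$.
\end{lem}

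\begin{proof}
Put $g=g_i$. We proceed in three steps.

{\it Step 1.} Write $\Theta=\Theta'\otimes\Theta''$, where $\Theta'$ involves
the variables with $s\le g$ and $\Theta''$ the others. Define $\Xi$ like
$\Theta'$, but give every row all the variables $y_{j0},\ldots,y_{jg}$. Then
$\Xi$ is a $\fg$-module. Up to translation, $\Theta'$ is quasi-isomorphic to the
Koszul complex on $\Xi$ of the $y_{js}$ with $g_j<s\le g$, compatibly with $\fb$
and with multiplication by the variables. Only rows $j<i$ occur in this Koszul
complex, and only rows $j>i$ occur in $\Theta''$.

Filter by the number of these Koszul generators, and then by the weights of
their exterior algebra tensored with $\Theta''$. We see that it suffices to
prove the exactness of
\begin{equation}\label{reduced}
C^\bullet\bigl(\fn,\,[K(y_0,\ldots,y_g)\otimes(\Xi\otimes C^{(i)})]_d\bigr)\<\mu\>
\end{equation}
for $d\ne a_i$ and for all $\mu$ such that $\mu_i=a_i$ and, for $j>i$,
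\begin{equation}\label{mu}
\mu_j\ge g_j\ \text{ (type A)},\qquad
\mu_j\le n+1-(g_j-g)\ \text{ (type B)}.
\end{equation}

The operator $\sum_{j\ne i}\tau_je_{ji}$, with $e_{ji}$ acting on the first
factor, is locally nilpotent on $\Xi\otimes\cP$. If row $i$ has type A, it
lowers the degree in that row. If row $i$ has type B, then each $\tau_jy_{js}$
is locally nilpotent: $y_{js}$ is so when row $j$ has type B, and $\tau_j$ is so
when row $j$ has type A. Its exponential $\theta$ gives the usual tensor
identity $\cS(\Xi\otimes\Gamma)\cong\Xi\otimes\cS(\Gamma)$, and
$\theta y_{is}\theta^{-1}=y_s/w_i$.

So the Koszul complex in \eqref{reduced} is obtained by applying $\cS$ to the
Koszul complex of $y_{i0},\ldots,y_{ig}$ on $\Xi$, tensored with the fiber of
$\cG_d$. The Koszul complex on $\Xi$ has a single homology module. It is the
tensor factor $\Xi'$ of $\Xi$ formed by the rows $j\ne i$, and $e_{ii}$ and the
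$e_{ij}$ act on it by zero. Hence, up to translation, the cohomology of
\eqref{reduced} is
$$H:=H^*(\fn,\cS_d(\Gamma))\<\mu\>,\qquad\text{where }\ \Gamma=\Xi'\otimes\Gamma_0.$$

{\it Step 2.} Put $\fn'=\fn\cap\fg'$, $\fa=\<e_{ji}\mid j<i\>$ and
$\fc=\<e_{ij}\mid j>i\>$. For a $\fg'$-module, let $\<\nu\>$ denote the weight
space on which $e_{jj}$ acts by $-\nu_j-(r-j)$ for $j<i$, and by
$-\nu_j-(r-j+1)$ for $j>i$.

The abelian algebra $\fa$ is an ideal of the subalgebra $\fa+\fn'$, and it acts
trivially on $\fn/(\fa+\fn')\cong\fc$. It acts on $\cS_d(\Gamma)$ by the
operators $-\partial_j$, $j<i$. The de Rham complexes of $k[\tau]$ and
$k[\tau^{\pm1}]/k[\tau]$ have one dimensional cohomology of weight zero. Thus
$H^*(\fa,\cS_d(\Gamma))=\cP'\otimes\Gamma$ up to translation, where $\cP'$ has
the weights of the monomials $\prod_{j>i}\tau_j^{p_j}$.

Apply the Hochschild-Serre spectral sequences for
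$\fa\subset\fa+\fn'\subset\fn$, and filter $\bigwedge\fc^*\otimes\cP'$ by
weights. These operations are natural in $\Gamma$. They compute $H$ from spaces
$H^*(\fn',\Gamma)\<\nu\>$ with
$$\nu_j=\mu_j\quad(j<i),\qquad
\nu_j=\mu_j-1-p_j+\epsilon_j\quad(j>i),\qquad\epsilon_j\in\{0,1\}.$$
By \eqref{order}, for $j>i$ we get
\begin{equation}\label{nu1}
\nu_j\ge\mu_j\ \text{ (type A)},\qquad\nu_j\le\mu_j\ \text{ (type B)}.
\end{equation}

Suppose $H^*(\fn',\Gamma)\<\nu\>\ne0$. Filter $\Xi'$ by weights and apply
Kostant's theorem to $\Gamma_0$. Then $\nu_j=d_j-\delta_j$, where
$d_j\in I\subset[0,n]$ and $\delta_j$ is the degree in row $j$ of a monomial of
$\Xi'$. Hence
\begin{equation}\label{nu2}
\nu_j\le n\ \text{ (type A)},\qquad\nu_j\ge g+1\ \text{ (type B)}.
\end{equation}
It follows that $\nu_j\ne a_i$ for every $j>i$. If row $j$ has the same type as
row $i$, then $g_j>g$, and this follows from \eqref{mu} and \eqref{nu1}. If the
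types differ, it follows from \eqref{nu2}.

{\it Step 3.} Let $c'(x)$ be the central polynomial for $\fg'$, normalized so
that it acts on $H^*(\fn',\Gamma)\<\nu\>$ by $\prod_{j\ne i}(x+\nu_j)$. On
$\cS_d(\Gamma)$ we have
$$c(x)=(x+d)\,c'(x),$$
where $c'(x)$ acts on $\Gamma$. This is the usual formula for the infinitesimal
character of the sections of an irreducible homogeneous bundle. It holds on
$k[\tau]\otimes\Gamma$ for all finite dimensional irreducible $\Gamma$. It is
therefore an identity of differential operators with coefficients in the
enveloping algebra of $\fg'$, and so it holds on $\cP\otimes\Gamma$ for every
$\Gamma$.

Assume $H\ne0$. We compare the action of $c(x)$ on $H$ with its action on the
spaces of Step~2. For one of the $\nu$ occurring there, we obtain
$$\prod_j(x+\mu_j)=(x+d)\prod_{j\ne i}(x+\nu_j).$$
The factors with $j<i$ cancel. So $a_i=\mu_i$ equals $d$ or one of the $\nu_j$
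with $j>i$. By Step~2, $d=a_i$.
\end{proof}

\noindent{\it Proof of Proposition~\ref{relation}.}
Part (a) follows from \eqref{bott1}. The complex $C_d$ is exact if $d\in I$, and
otherwise its only cohomology is $\Sigma^{-(I\cup\{d\})}U$.

For (b), grade $X^{(i)}$ by the total degree $\alpha$ in the variables $y_{js}$
with $s>g_i$. The differential and $y_0,\ldots,y_{g_i}$ preserve $\alpha$, and
the other $y_s$ raise it. So $X^{(i)}$ is filtered by $R$-subcomplexes whose
factors are its homogeneous components, regarded over $k[y_0,\ldots,y_{g_i}]$.
For type A, each factor is bounded below in the internal degree. By
Lemma~\ref{key}, all generators of its minimal free resolution have degree
$g_i$. The differential of this resolution is then zero, and the factor is
$A_{g_i}\otimes V_{i,\alpha}$. For type B, the Koszul homology of $B_{g_i}$ lies
in degree $n+1=a_i$, and the dual argument gives $B_{g_i}\otimes V_{i,\alpha}$.
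The filtration splits over $k$, which gives the last assertion of (b).

For (c), take $i=r$, so that $\fn=\fa+\fn'$. All the $e_{jr}$ act on $\Theta$,
and $\theta$ is defined on $\Theta\otimes\cP$ as in Step~1. After conjugation by
$\theta$, the algebra $\fa$ acts only through the $-\partial_j$. Hence
$H^*(\fa,\Theta\otimes C^{(r)}_d)$ is, up to translation, $\Theta$ tensored with
the fiber of $\cG_d$. Since $\fn'$ does not involve row $r$, taking its
cohomology gives
$$H^*(X^{(r)}_d)\cong(E_{t_r})_d\otimes\Det(D\setminus\{t_r\})$$
up to translation. In the degree which defines $V_r$, the first factor has
dimension one.
\qed

\medskip

The object $X$ has two filtrations: that of (b), and the filtration by internal
degree, whose factors are $k(-d)\otimes X_d$. Together they have one factor
$Y_q$ for each $q\in D$. Each $Y_q$ is built from $E_q$ and a graded space of
multiplicities, which we now denote by $V_q$. By Lemma~\ref{Phi},
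$\Psi_N(Y_q)\cong\Omega_q(N)\otimes V_q$ for every $N\in D^b(\Sq)$.

Comparing the two filtrations, we see that for any $q\in D$,
\begin{equation}\label{ext}
\text{$Y_q$ is an iterated extension of the $Y_{q'}[\epsilon_{q'}]$,
$\ q'\in D\setminus\{q\}$,}
\end{equation}
with suitable $\epsilon_{q'}\in\{0,\pm1\}$. In particular, if $\Psi_N$ kills all
the factors other than $Y_q$ and $Y_{q'}$, then
\begin{equation}\label{test}
\Omega_q(N)\otimes V_q\cong\Omega_{q'}(N)\otimes V_{q'}[\epsilon_{q'}].
\end{equation}

\begin{lem}\label{detpure}
If $J$ is a basis, then $\Det(J)$ is nonzero and concentrated in one degree.
\end{lem}

\begin{proof}
We use induction on the number $r$ of rows, the case $r=0$ being trivial. Choose
a simple point $q$ such that $J'=(J\setminus\{t_r\})\cup\{q\}$ is a basis, and
put $D=J\cup\{q\}$. Up to translation, $V_q\cong\Det(J)$ and
$V_{t_r}\cong\Det(J')$. By Corollary~\ref{matroid} and Theorem~\ref{main} (1),
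there is a pure complex $N$ with roots $J\setminus\{t_r\}$. Both $\Omega_q(N)$
and $\Omega_{t_r}(N)$ are nonzero and concentrated in one degree. Now apply
\eqref{test}.
\end{proof}

\noindent{\it Proof of Theorem~\ref{ineq}.}
Let $C$ consist of $q_0$ and the $q_p$ with $c_p\ne0$. It is a minimal dependent
set, so it contains a row. Add simple points to $C$ to get a spanning set $D$ of
$n+2$ points. For $q\in D$, the set $D\setminus\{q\}$ is a basis if and only if
$q\in C$.

The last row $t_r$ of $D$ lies in $C$. So $V_{t_r}$ is nonzero and concentrated
in one degree, by Proposition~\ref{relation} (c) and Lemma~\ref{detpure}. For
any other $q\in D$, apply \eqref{test} to a pure complex with roots
$D\setminus\{t_r,q\}$. We find that $V_q=0$ if $q\notin C$, and that $V_q$ is
nonzero and concentrated in one degree if $q\in C$. Put $m_p=\dim_kV_{q_p}$ for
$q_p\in C$, and $m_p=0$ otherwise. For $q_p\in C$, the object $Y_{q_p}$ is then
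an iterated extension of $m_p$ copies of a single translate of $E_{q_p}$.

The long exact sequence shows that
$\sum_{j\ge i}(-1)^{j-i}\dim_kH^j(-)$ is subadditive on exact triangles. Since
$\Psi$ is split, \eqref{ext} gives
$$m_0\,u^i_{q_0}(\gamma)\le\sum_{p=1}^{n+1}m_p\,u^{i+s_p}_{q_p}(\gamma),$$
with integers $s_p$ which do not depend on $\Psi$ or $i$.

To find $s_p$ and $m_p$ for $q_p\in C$, take a pure complex $N$ with roots
$\{q_1,\ldots,q_{n+1}\}\setminus\{q_p\}$. By \eqref{test}, we have
$m_0\gamma^i_{q_0}(N)=m_p\gamma^{i+s_p}_{q_p}(N)$ for all $i$. There are $p-1$
roots between $q_0$ and $q_p$, so $s_p=1-p$. Finally
$\chi_{q_0}(N)=(-1)^{p-1}c_p\chi_{q_p}(N)$, which gives $c_p=m_p/m_0$.
\qed

\section{Decomposition of Tables}
In this section an {\it array} is a family of nonnegative rational numbers
$\gamma^i_t$ with $\gamma^i_{t+3n}=\gamma^{i+n}_t$ and with finitely many nonzero
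entries in each column. A root sequence $z$ is a {\it bound} for $\gamma$ if
$\gamma^{-j}_t\ne0$ implies $t<z_{j+1}$.

\begin{lem}
Every nonzero array has a least bound.
\end{lem}

\begin{proof}
Shifting the indices of any root sequence far enough gives a bound. Since
$\gamma\ne0$, the bounds are termwise bounded below. Admissibility says that
$z_j>\kappa-s$ implies $z_{j+s}\ge\kappa+s$, for all $\kappa\in n\ZZ$ and
$1\le s\le n$. This condition is preserved by termwise minima. So the minimum of
two bounds is a bound.
\end{proof}

Let $z$ be a root sequence, and let $z_j<t<t'<z_{j+1}$ be such that $Z\cup\{t\}$
is a basis. Apply Theorem~\ref{ineq} with $i=-j$ and
$$(q_0,\ldots,q_{n+1})=(t',z_{j+1},\ldots,z_{j+n},t+3n).$$
It says that the linear form
$$\varphi_{z,t,t'}=\sum_{p=1}^nc_p\,u^{-j-p+1}_{z_{j+p}}+c_{n+1}u^{-j}_t-u^{-j}_{t'}$$
is nonnegative on $\gamma(\Psi)$ for every split $\Psi$.

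\begin{lem}\label{phi}
\begin{itemize}
\item[(1)] If $z$ is a bound for $\gamma$, then
$\varphi_{z,t,t'}(\gamma)=c_{n+1}\gamma^{-j}_t-\gamma^{-j}_{t'}$.
\item[(2)] If $z'\ge z$, then $\varphi_{z,t,t'}(\gamma^{z'})=0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The column $z_{j+p}$ of $\gamma$ vanishes in degrees above $-j-p$, and the
columns $t,t'$ vanish in degrees above $-j$.

(2) If $\gamma^{z'}$ has an entry in column $q$ and degree $-i$, then
$z_i\le z'_i<q$. So $i\le j+p-1$ for $q=z_{j+p}$, and $i\le j$ for $q=t,t'$. Each
truncated sum in $\varphi_{z,t,t'}(\gamma^{z'})$ is thus a full Euler
characteristic, up to sign. The total is
$\pm(\sum_p(-1)^{p-1}c_p\chi_{q_p}-\chi_{q_0})=0$.
\end{proof}

\begin{prop}\label{greedy}
Let $\gamma$ be a nonzero array with least bound $z$. Assume that
$\varphi_{z',t,t'}(\gamma)\ge0$ for all $z'\le z$ and all $t,t'$ as above. Then
$\gamma$ has a decomposition as in Theorem~\ref{main} (2), with $z^1=z$.
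\end{prop}

\begin{proof}
We claim that the support of $\gamma^z$ is contained in that of $\gamma$. Let
$(\gamma^z)^{-j}_t\ne0$, so that $Z\cup\{t\}$ is a basis, and suppose
$\gamma^{-j}_t=0$. By Lemma~\ref{phi} (1), $\gamma^{-j}_{t'}=0$ for
$t\le t'<z_{j+1}$. Replace $z_{j+1}$ by $t$, periodically. By
Corollary~\ref{matroid} the result is a root sequence. It is a smaller bound for
$\gamma$, which is a contradiction.

So there is a largest $\varepsilon>0$ such that
$\gamma'=\gamma-\varepsilon\gamma^z$ is nonnegative. The array $\gamma'$ has
fewer nonzero entries per period than $\gamma$, and $z$ is a bound for it. By
Lemma~\ref{phi} (2), it again satisfies the hypothesis if it is nonzero. Now use
induction. The later summands vanish at an entry where $\gamma^z$ does not, so
they are not proportional to $\gamma^z$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{main} (2) and (3).}
Theorem~\ref{ineq} and Proposition~\ref{greedy} give the decomposition. For
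uniqueness, let $\gamma=\sum_a\varepsilon_a\gamma^{z^a}$ be any decomposition as
in (2), and let $z\le z^1$ be the least bound of $\gamma$. Every entry $(t,-j)$
of $\gamma^{z^1}$ satisfies $z_j\le z^1_j<t<z_{j+1}$. By (1), $\gamma^{z^1}$ is
proportional to $\gamma^z$.

If $p\ge2$, then $\gamma^{z^1}$ is not proportional to $\gamma^{z^2}$. So one of
its entries $(t,-j)$ has $t\ge z^2_{j+1}$, and all the later summands vanish
there. Hence the first summand is the largest multiple of $\gamma^z$ which can be
subtracted from $\gamma$. Uniqueness follows by induction.

By (1) and (2), the $\gamma^z$ generate the cone. If $\gamma^z$ is a sum of
elements of the cone, each of them is supported in the support of $\gamma^z$,
and so is proportional to it by (1). This proves (3).
\qed

\medskip

The proof also shows that an array lies in the cone if and only if all the forms
$\varphi_{z,t,t'}$ are nonnegative on it.

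\section{Local Cohomology, Sheaves and Graded Modules}
If $M$ is a module, then so is each pure complex occurring in its decomposition,
by the first formula in \eqref{three}. Hence we have the following.

\begin{cor}\label{modules}
The cone spanned by the tables of squarefree modules is generated by the tables
of pure squarefree modules.
\end{cor}

These modules have pure resolutions, but they need not be Cohen-Macaulay. For a
Stanley-Reisner ideal $I_\Delta$, Yanagawa \cite[\S 5]{Y2} showed that
$\dim_k\Ext^i_S(S/I_\Delta,\omega_S)_F$ is the multiplicity $e_{Q_F}$, in the
characteristic cycle of $H^i_{I_\Delta}(S)$, of the conormal space of the
coordinate subspace spanned by $F$. So the $f$-vector of $\Delta$, the Betti
table of $S/I_\Delta$, and the sums
$\sum_{|F|=d}e_{Q_F}(H^i_{I_\Delta}(S))$ decompose simultaneously.

\begin{exmp}
Let $n=3$ and $M=S/(x_1x_3,x_2x_3)$. Each column of $\gamma(M)$ has at most one
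entry. The table below also lists the tables of two pure modules $N$ and $N'$,
with $(z_1,z_2,z_3)=(3,5,8)$ and $(2,3,8)$.
$$\begin{array}{c|ccccccccc}
t&0&1&2&3&4&5&6&7&8\\
\text{degree}&0&0&0&&-1&-2&-2&-2&\\ \hline
M&1&3&1&0&1&1&1&2&0\\
N&2&6&3&0&3&0&1&3&0\\
N'&1&3&0&0&0&3&2&3&0
\end{array}$$
Thus $\gamma(M)=\frac13\gamma(N)+\frac13\gamma(N')$. Here
$N'=S/(x_1x_2,x_1x_3,x_2x_3)$, while $N$ has the resolution
$S^2\leftarrow S(-2)^3\leftarrow S(-3)$ and is not Cohen-Macaulay.
\end{exmp}

Next we turn to sheaves. Call $\cE\in D^b(\PP^n)$ {\it regular} if all cohomology
sheaves of $\cE(n)$ and of $\cE^\vee=R\cH om(\cE,\omega_{\PP^n}[n])$ are
$1$-regular. Up to the twist by $n$, these are the regularity conditions of
\cite{F2}. The {\it hypercohomology table} of $\cE$ consists of the numbers
$h^i(\cE(d))$ for all $i,d\in\ZZ$.

\begin{thm}\label{sheaves}
The assignment $\cE\mapsto\gamma(\Phi(\bigoplus_dR\Gamma(\cE(d))))$, for general
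$\ell_i$, induces a linear isomorphism from the cone of hypercohomology tables of
regular complexes onto the cone of tables of squarefree complexes. The extremal
rays of the former are given by the translates of the $\cF_Z$.
\end{thm}

\begin{proof}
Let $\cE$ be regular, and let $P_i$ be the Hilbert polynomial of its $i$th
cohomology sheaf. Then $h^i(\cE(d))=P_i(d)$ for $d\ge n$. General linear sections
of a $1$-regular sheaf have no higher cohomology. So the column $n+c$ of the
squarefree table consists of $\binom nc$ times the $c$th backward differences of
the $P_i$ at $n$. Thus the columns $n,\ldots,2n$ and the twists $d\ge n$
determine each other linearly. By Serre duality, so do the columns
$2n,\ldots,3n$ and the twists $d\le0$. The columns $0,\ldots,n$ correspond to the
twists $0\le d\le n$. Hence the map is well defined, linear and injective. By
Theorem~\ref{main}, it remains to show that $\cF=\cF_Z$ is regular.

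We first show that $h^i(\cF|_c(n+e))$ is a polynomial function of $e\ge0$. It
counts patterns of degree $i$ with the extra pair $(n-c+e,c)$. For $e\ge1$, let
$c^*\ge c$ be the last level whose largest entry exceeds $n-c^*$. At each level
$c'$ from $c$ to $c^*$, exactly one entry exceeds $n-c'$. The excesses form a
sequence $e=e_c\ge\cdots\ge e_{c^*}\ge1$. This sequence can be varied freely
without changing the other entries or the degree. So the count is
$$\sum_{c^*\ge c}m_{i,c^*}\binom{e-1+c^*-c}{c^*-c},$$
with $m_{i,c^*}$ independent of $e$. At $e=0$ this polynomial has the value
$m_{i,c}$, which is again the correct count. Indeed, if $(n-c,c)\in Z$, there are
no patterns with $e=0$ and none with $c^*=c$. Otherwise, replacing the extra
entry by $n-c$ is a degree preserving bijection between these two sets of
patterns.

Let $\cH^i_c$ be the $i$th cohomology sheaf of $\cF|_c(n)$. Since our flag is
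general, $\cH^i_{c+1}$ is a general hyperplane section of $\cH^i_c$. We prove that
$\cH^i_c$ is $1$-regular by descending induction on $c$, the case $c=n$ being
trivial. The induction hypothesis and Serre vanishing give
$H^j(\cH^i_c(e))=0$ for $j\ge2$ and $e\ge1-j$. Thus, for $e\ge0$,
$$h^i(\cF|_c(n+e))=\chi(\cH^i_c(e))+h^1(\cH^i_c(e))+h^1(\cH^{i-1}_c(e)).$$
The sum of the last two terms is a polynomial in $e\ge0$ which vanishes for
$e\gg0$. So it is zero, and $\cH^i_c$ is $1$-regular.

By Serre duality, the cohomology of $\cF^\vee|_c(e)$ is counted by the patterns
with the extra pair $(-e,c)$. The same argument, applied to the smallest
entries, shows that the cohomology sheaves of $\cF^\vee$ are $1$-regular.
\end{proof}

Finally, we drop the assumption of squarefreeness. For a finitely generated
graded module $N$ over a standard graded polynomial ring in $m$ variables, the
{\it $K$-polynomial} $\cK(N)$ is $(1-x)^m\sum_d(\dim_kN_d)x^d$. By local duality,
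the $K$-polynomials of the Ext modules into the ring are equivalent to the
Hilbert functions of local cohomology.

\begin{thm}\label{graded}
Let $M$ be a bounded complex of finitely generated graded modules over
$R'=k[y_0,\ldots,y_{m-1}]$. Let $s\gg0$ and $n\gg s$, and put $M'=M(-s)$. Then
there are pure complexes $N_a\in D^b(\Sq)$ over $S=k[x_1,\ldots,x_n]$ and
positive rational numbers $\varepsilon_a$, finite in number, such that for all
$i,j$,
\begin{gather*}
\beta_{i,j}(M')=\sum_a\varepsilon_a\beta_{i,j}(N_a),\qquad
\cK(H^i(M'))=\sum_a\varepsilon_a\cK(H^i(N_a)),\\
\cK(\Ext^i_{R'}(M',R'))=\sum_a\varepsilon_a\cK(\Ext^i_S(N_a,S)).
\end{gather*}
If $M$ is a module, then so is each $N_a$.
\end{thm}

\begin{proof}
Replace $M$ by its minimal free resolution, and put
$M^*=\Hom_{R'}(M',R'(-n))$. After a general change of coordinates, the sequence
$y_{m-1},\ldots,y_0$ is filter-regular on all the modules $H^i(M)$ and
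$\Ext^i_{R'}(M,R')$. For $s\gg0$ and $n\gg s$, the free resolutions of $M'$, of
$M^*$ and of all their cohomology modules are generated in degrees in $[0,n]$.
So $\Psi(X)=[M'\otimes_{R'}X]_n$ is a triangulated functor on $D^b(\Win)$, where
$R'\subset R$.

Let $N$ be a cohomology module of $M'$ or $M^*$. We claim that
\begin{equation}\label{tor}
\Tor^{R'}_p(N,A_g)_n=0\quad\text{for all $p>0$ and all $g$.}
\end{equation}
If $g\ge m-1$, then $A_g$ is free over $R'$. Otherwise these Tor modules have
finite length, by filter-regularity. The degree in question corresponds to
degree $n-s-g$ for $H^i(M)$, and to degree $s-g$ for $\Ext^i_{R'}(M,R')$. Both
are large, and the claim follows.

By \eqref{tor}, if $Y\in\Win$ is filtered by copies of $A_g$, then
$H^i\Psi(Y)=[H^i(M')\otimes Y]_n$, and its dimension is additive in $Y$. The
complex $\Psi(Y)$ is dual to $[M^*\otimes Y^\vee(-n)]_n$, so the same holds for
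$B_g$. Hence $\Psi$ is split. By Theorem~\ref{ineq} and
Proposition~\ref{greedy}, we can write
$\gamma(\Psi)=\sum_a\varepsilon_a\gamma(N_a)$ with pure $N_a$.

The columns $2n,\ldots,3n$ of this equality give the assertion on Betti numbers.
By \eqref{tor}, $\gamma^i_d(\Psi)$ for $0\le d\le n$ is the coefficient of $x^d$
in $\cK(H^i(M'))/(1-x)^{n-d+1}$. For a polynomial
$\sum_{d=0}^nh_dx^d(1-x)^{n-d}$ this coefficient is $h_d$. Therefore
$$\cK(H^i(M'))=\sum_{d=0}^n\gamma^i_d(\Psi)\,x^d(1-x)^{n-d}.$$
The same formula holds for a squarefree complex and its table, which gives the
second assertion. Applying this argument to $M^*$ and the columns $2n-d$ gives
the third. If $M$ is a module, then $\gamma^i_d(\Psi)=0$ for $i\ne0$ and
$0\le d\le n$, so the same is true for each $N_a$.
\end{proof}

Conversely, each $N_a$ is itself a graded complex. So, when the number of
variables is left free, the cone of Betti tables together with the
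$K$-polynomials of cohomology and Ext modules is generated by the shifts of pure
squarefree complexes.

\end{document}
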